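# A short proof of well-posedness for degenerate parabolic SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hofmanová's theorem on existence, uniqueness and $L^1$-contraction of kinetic solutions of
$$du+\operatorname{div}B(u)\,dt=\operatorname{div}(A(x)\nabla u)\,dt+g(x,u)\,dW,\qquad u(0)=u_0, \tag{1}$$
on the torus, where $A$ is only positive semidefinite. We rewrite the parabolic dissipation condition as a family of linear inequalities. The resulting class of relaxed solutions is convex and stable under weak limits. One estimate on this class gives uniqueness, contraction, existence and continuity in time.

## 1. The theorem and what is new

### Setting

Let $\mathbb T^N=\mathbb R^N/\mathbb Z^N$ and $Z=\mathbb T^N\times\mathbb R$, with points $z=(x,\xi)$. The operators $\nabla$ and $\operatorname{div}$ act on $x$. Fix a stochastic basis with a complete right-continuous filtration and independent Brownian motions $\beta_k$. For $g=(g_k):Z\to\ell^2$, write $g\,dW=\sum_k g_k\,d\beta_k$. We assume:

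* $B\in C^1(\mathbb R;\mathbb R^N)$, and $b=B'$ satisfies $|b(\xi)|\le C(1+|\xi|^r)$ for some $r\ge2$.
* $A\in C^2(\mathbb T^N;\mathbb R^{N\times N})$ is symmetric and positive semidefinite.
* For some nondecreasing $h$ with $h(0+)=0$,
$$|g(x,\xi)|^2\le L(1+\xi^2),\qquad |g(x,\xi)-g(y,\zeta)|^2\le L\big(|x-y|^2+|\xi-\zeta|\,h(|\xi-\zeta|)\big).$$

The square root $\sigma=A^{1/2}$ is Lipschitz (Lemma 1). Hence the distribution $\sigma\nabla v$ is defined by integration by parts for every locally integrable $v$.

We use the definitions of [H]. A *kinetic measure* is a random finite measure $m\ge0$ on $[0,T]\times Z$ such that $\mathbb E\,m(|\xi|\ge R)\to0$ as $R\to\infty$, and such that
$$m([0,t],\eta):=\int_{[0,t]\times Z}\eta\,dm$$
is predictable for each $\eta\in C_b(Z)$. A *kinetic solution* of (1) is a process $u$ with the following properties.

**(K1)** For each $p\in[1,\infty)$, $u$ is predictable in $L^p(\mathbb T^N)$ and $\sup_t\mathbb E\|u(t)\|_p^p<\infty$.

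**(K2)** $\sigma\nabla u\in L^2(\Omega\times(0,T)\times\mathbb T^N)$.

**(K3)** Put $f=\mathbf 1_{u>\xi}$, $f_0=\mathbf 1_{u_0>\xi}$ and $\nu=-\partial_\xi f=\delta_{u(t,x)}(d\xi)\,dx$. There is a kinetic measure $m\ge|\sigma\nabla u|^2\nu\,dt$ such that, weakly on $[0,T)\times Z$,
$$\partial_tf+b\cdot\nabla f-\operatorname{div}(A\nabla f)=g\nu\,\dot W+\partial_\xi\big(m-\tfrac12|g|^2\nu\big),\qquad f|_{t=0}=f_0 .$$

Products $\theta(t)\varphi(z)$ span a dense set of test functions. So, after an integration by parts in $t$, this equation is equivalent to the following: for each $\varphi\in C_c^\infty(Z)$ and almost every $(\omega,t)$,
$$\begin{aligned}\langle f(t),\varphi\rangle={}&\langle f_0,\varphi\rangle+\int_0^t\Big(\langle f,\,b\cdot\nabla\varphi+\operatorname{div}(A\nabla\varphi)\rangle+\tfrac12\langle\nu,|g|^2\partial_\xi\varphi\rangle\Big)ds\\&+\int_0^t\langle\nu,g\varphi\rangle\,dW-m([0,t],\partial_\xi\varphi).\end{aligned}\tag{2}$$

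Mass of $m$ at time $T$ plays no role, so all such measures will be carried by $[0,T)\times Z$. The definition does not determine $u$ at any single time. As in [DHV, Remark 2.3], solutions that agree almost everywhere are identified, and statements for all $t$ refer to the continuous representative.

**Theorem.** *Let $u_0$ be $\mathcal F_0$-measurable and belong to $L^p(\Omega;L^p(\mathbb T^N))$ for all $p\in[1,\infty)$. Then (1) has a unique kinetic solution. For every such $p$, it has continuous paths in $L^p(\mathbb T^N)$ and $\mathbb E\sup_t\|u(t)\|_p^p<\infty$. Any two kinetic solutions $u,\tilde u$ with data $u_0,\tilde u_0$ satisfy*
$$\mathbb E\|u(t)-\tilde u(t)\|_1\le\mathbb E\|u_0-\tilde u_0\|_1\qquad\text{for all }t\in[0,T]. \tag{3}$$

### Previous proofs

The theorem is due to Hofmanová [H, Theorem 2.9], for $A\in C^\infty$ and $h(\delta)\le C\delta^\alpha$. She proves uniqueness by doubling variables. Her existence proof uses smooth solutions of approximate SPDEs, fractional Sobolev estimates in space and time, tightness, Skorokhod's theorem, identification of a martingale solution, the Gyöngy–Krylov criterion, and a final approximation of the initial datum.

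For $A=0$, Debussche and Vovelle [DV] need only weak convergence, because they show that generalized kinetic solutions are kinetic solutions. Both [H] and [DHV] describe this route as unavailable for (1).

For a diffusion matrix $A(u)$, Debussche, Hofmanová and Vovelle [DHV] found two simplifications. An Itô formula for weak solutions removes the need for smooth approximations, and a direct Cauchy estimate replaces stochastic compactness. They note that the second "does not apply to the semilinear case as no sufficient control of the second-order term is known". The works [BVW, GH, CP] also treat diffusions depending on $u$ rather than $x$. The simplest previous route to the theorem that I know is therefore that of [H], shortened by the Itô formula of [DHV].

### What is new

We show that weak convergence does suffice for (1). This rests on two observations.

1. The condition $m\ge|\sigma\nabla u|^2\nu\,dt$ is equivalent to a family of inequalities that are **linear** in $(f,m)$ (Lemma 2). They make sense when $f$ is not an indicator function, and they survive averaging and weak limits.
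2. Although $\sigma$ is only Lipschitz, **$\sigma\operatorname{div}\sigma$ is also Lipschitz**. This gives a direct bound on the second-order commutator for every $L^2$ function (Lemma 1).

None of the listed steps of the existence proof in [H] is then needed. We use one approximating sequence, with the original datum, on the original probability space. Its only a priori bounds are the $L^p$ energy estimates.

The proof also uses only the growth of $b$. The flux estimate in the arXiv text of [H] uses a local Lipschitz bound on $b$, which is not among its hypotheses.

Several ideas are borrowed. Reducing measure-valued solutions to functions goes back to DiPerna [D], and to [DV] in the stochastic kinetic setting. Mollifying the kinetic equation and estimating $f-f^2$ is the method of Perthame [P] and Chen–Perthame [ChP]. Averaging two solutions is familiar from the first-order theory. Writing $|q|^2/\nu$ as a supremum of linear functions is the device of Benamou–Brenier [BB].

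Apart from standard functional analysis and stochastic calculus, we use one external result: the textbook existence theorem for uniformly parabolic SPDEs with Lipschitz coefficients, stated in Section 5.

## 2. A commutator lemma

Let $\rho=\rho_\tau$ be a standard even nonnegative mollifier on $\mathbb T^N$, supported in $|x|\le\tau<1/4$. A superscript denotes convolution, as in $v^\rho=\rho*v$. For $v\in L^2(\mathbb T^N)$, put
$$O_\tau(v)=\tau^{-N}\iint_{|x-y|\le2\tau}|v(x)-v(y)|^2\,dx\,dy .$$
Then $O_\tau(v)\le C\|v-c\|_2^2$ for every constant $c$. By continuity of translations, $O_\tau(v)\to0$ as $\tau\to0$.

**Lemma 1.** *The matrix $\sigma$ is Lipschitz, and for all $v\in L^2(\mathbb T^N)$,*
$$\|\sigma\nabla v^\rho-(\sigma\nabla v)^\rho\|_2^2\le C\,O_\tau(v),\tag{4}$$
$$\Big|\int\Big(\nabla v^\rho\cdot(A\nabla v)^\rho-|(\sigma\nabla v)^\rho|^2\Big)dx\Big|\le C\,O_\tau(v).\tag{5}$$
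*The constants depend only on $N$, $\|A\|_{C^2}$ and the profile of the mollifier.*

*Proof.* It suffices to treat positive definite $A$ and smooth $v$. Indeed, we can then apply the result to $A+\varepsilon I$, let $\varepsilon\to0$, and use density in $L^2$ at fixed $\tau$. In particular we may assume $\sigma\in C^2$.

*Bounds on $\sigma$.* Fix $x_0$. Let $e_i$ be orthonormal eigenvectors of $\sigma(x_0)$, with eigenvalues $s_i>0$, and write $P^{ij}=e_i\cdot Pe_j$ for a matrix $P$. By Taylor's formula, a nonnegative $a\in C^2(\mathbb T^N)$ satisfies $|\partial_ka|^2\le2a\|\partial_k^2a\|_\infty$. Taking $a=(e_i\pm e_j)\cdot A(e_i\pm e_j)$ gives $|\partial_kA^{ij}(x_0)|\le C(s_i+s_j)$.

Differentiate $\sigma^2=A$ once and twice. At $x_0$ we get
$$(s_i+s_j)\,\partial_k\sigma^{ij}=\partial_kA^{ij},\qquad (s_i+s_j)\,\partial_{kl}\sigma^{ij}=(\partial_{kl}A-\partial_k\sigma\,\partial_l\sigma-\partial_l\sigma\,\partial_k\sigma)^{ij}.$$
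The first identity bounds $\partial_k\sigma$; this is the classical estimate of Freidlin and Phillips–Sarason (see [SV, §5.2]). The second then bounds $(\sigma\,\partial_{kl}\sigma)^{ij}=s_i\,\partial_{kl}\sigma^{ij}$. Consequently the row-wise divergence $\gamma=\operatorname{div}\sigma$ is bounded, and $\sigma\gamma$ is Lipschitz.

*Proof of (4).* Integration by parts gives
$$\big(\sigma\nabla v^\rho-(\sigma\nabla v)^\rho\big)(x)=\int\operatorname{div}_y\big[\rho(x-y)(\sigma(x)-\sigma(y))\big]\,(v(x)-v(y))\,dy .$$
The kernel is bounded by $C\tau^{-N}\mathbf 1_{|x-y|\le\tau}$. Apply Cauchy–Schwarz.

*Proof of (5).* Put $\kappa=\rho*\rho$ and $D(x,y)=A(x)+A(y)-2\sigma(x)\sigma(y)$. By symmetry, twice the integral in (5) equals
$$\iint\kappa(x-y)\,\nabla v(x)\cdot D(x,y)\nabla v(y)\,dx\,dy=\iint K(x,y)\,v(x)v(y)\,dx\,dy,$$
where $K=\sum_{i,j}\partial_{x_i}\partial_{y_j}[\kappa(x-y)D_{ij}]$. Since $K$ has integral zero in each variable, this equals $-\frac12\iint K\,(v(x)-v(y))^2$. It remains to show $|K|\le C\tau^{-N}$.

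The symmetric part of $D$ is $(\sigma(x)-\sigma(y))^2$. Hence, with $\kappa$ and its derivatives evaluated at $x-y$,
$$K=-(\sigma(x)-\sigma(y))^2:\nabla^2\kappa+c\cdot\nabla\kappa-2\gamma(x)\cdot\gamma(y)\,\kappa,$$
$$c=\operatorname{div}A(y)-\operatorname{div}A(x)+2\big[\sigma(y)\gamma(x)-\sigma(x)\gamma(y)\big].$$
The bracket equals $(\sigma\gamma)(x)-(\sigma\gamma)(y)-(\sigma(x)-\sigma(y))(\gamma(x)+\gamma(y))$, so $|c|\le C|x-y|$. Each term of $K$ is therefore $O(\tau^{-N})$. ∎

## 3. Relaxed solutions

Let $\mathcal K$ be the set of $f\in L^\infty(Z)$ with $0\le f\le1$ and $\nu:=-\partial_\xi f\ge0$. It is convex, and it is compact and metrizable in the weak-$*$ topology. Put $f_*=\mathbf 1_{\xi<0}$ and, for $p\ge1$,
$$M_p(f)=p\int_Z|\xi|^{p-1}|f-f_*|\,dz,\qquad V(f)=\int_Zf(1-f)\,dz\le M_1(f).$$
The functional $M_p$ is affine and lower semicontinuous on $\mathcal K$, and
$$\int_{|\xi|>R}|f-f_*|\,dz\le M_2(f)/R.\tag{6}$$

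If $M_1(f)<\infty$, then $f(x,\xi)=\nu_x(\xi,\infty)$ for probability measures $\nu_x$, with $\nu=\nu_x(d\xi)\,dx$ and $M_p(f)=\int|\xi|^p\,d\nu$. If also $V(f)=0$, then $f=\mathbf 1_{u>\xi}$ with $u=\int(f-f_*)\,d\xi$, and $M_p(f)=\|u\|_p^p$.

**Definition.** Let $f_0$ be an $\mathcal F_0$-measurable element of $\mathcal K$ with $\mathbb EM_1(f_0)<\infty$. A *relaxed solution* with datum $f_0$ consists of a predictable $\mathcal K$-valued process $f$ and a random finite measure $m\ge0$ on $[0,T)\times Z$. We require that $\mathbb E\int_0^TM_p(f)\,dt<\infty$ for all $p$, that (2) holds, and that almost surely
$$m\ \ge\ 2w\cdot\sigma\nabla f-|w|^2\nu\quad\text{in }\mathcal D'((0,T)\times Z),\quad\text{for all }w\in\mathbb R^N.\tag{7}$$

Conditions (2) and (7) are linear in $(f,m,f_0)$. So **an average of relaxed solutions is a relaxed solution**. The next lemma shows that kinetic solutions are relaxed solutions.

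**Lemma 2.** *Let $u$ and $q=\sigma\nabla u$ belong to $L^2((0,T)\times\mathbb T^N)$. Let $f=\mathbf 1_{u>\xi}$, and let $m\ge0$ be a finite measure. Then (7) holds if and only if $m\ge|q|^2\nu\,dt$.*

*Proof.* For smooth $v$ and $\varphi\in C_c^\infty(Z)$, the chain rule gives
$$\langle\sigma\nabla\mathbf 1_{v>\xi},\varphi\rangle=\int\varphi(x,v(x))\,\sigma\nabla v\,dx.$$
Take $v=u(t)^\rho$. For almost every $t$, we have $v\to u(t)$ and, by (4), $\sigma\nabla v\to q(t)$ in $L^2$ as $\tau\to0$. Thus $\sigma\nabla f=q\nu$.

So (7) says that the density of the absolutely continuous part of $m$ with respect to $\nu\,dt$ is at least $2w\cdot q-|w|^2$ for each $w$. The supremum of this expression, over all $w$ or over rational $w$, is $|q|^2$. ∎

**A càdlàg representative.** Choose $\varphi_j\in C_c^\infty(Z)$ dense in $L^1(Z)$. The map $f\mapsto(\langle f,\varphi_j\rangle)_j$ identifies $\mathcal K$ with a compact subset of $\mathbb R^{\mathbb N}$. For a relaxed solution, the right-hand sides of (2) for the $\varphi_j$ almost surely form a càdlàg path, continuous at $T$. This path lies in the compact set for almost every $t$, hence for every $t$.

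Thus $f$ has a representative that is càdlàg in $\mathcal K$ and continuous at $T$. It is adapted, since the filtration is complete and right-continuous. For each $\varphi$, it almost surely satisfies (2) for all $t$. We use this representative and set $f(0-)=f_0$.

## 4. The main estimate

**Proposition 3.** *Every relaxed solution satisfies*
$$\mathbb EV(f(t))\le\mathbb EV(f_0)\qquad\text{for all }t\in[0,T].$$
*If $V(f_0)=0$ almost surely, then almost surely $V(f(t))=V(f(t-))=0$ for all $t$.*

*Proof.* Let $\psi$ be a standard even nonnegative mollifier on $\mathbb R$, supported in $[-\delta,\delta]$, where $\delta=\tau^{3/2}$. Put $\phi(z)=\rho(x)\psi(\xi)$, $F=f^\phi$ and $F_0=f_0^\phi$. Note that $\partial_\xi F=-\nu^\phi\le0$.

**Step 1: Itô's formula.** Fix $z$ and take $\varphi=\phi(z-\cdot)$ in (2). Then $F(\cdot,z)$ is a real semimartingale:
$$dF=a\,dt+(g\nu)^\phi\,dW+\partial_\xi m^\phi(dt),\qquad a=\operatorname{div}(A\nabla f-bf)^\phi-\tfrac12\partial_\xi(|g|^2\nu)^\phi .$$
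Here $m^\phi(dt)=\int\phi(z-z')\,m(dt,dz')$. Apply Itô's formula to $F(1-F)$ and discard the nonpositive jump terms $-(F(s)-F(s-))^2$:
$$\begin{aligned}F(1-F)(t)\le{}&F_0(1-F_0)+\int_0^t\big((1-2F)a-|(g\nu)^\phi|^2\big)ds+\int_0^t(1-2F)(g\nu)^\phi\,dW\\&+\int_{[0,t]}(1-2F(s-))\,\partial_\xi m^\phi(ds).\end{aligned}\tag{8}$$

We integrate (8) over $z\in Z$. To justify this, note that $f$ may be replaced by $f-f_*$ under an $x$-derivative, and that $|(g\nu)^\phi|^2\le\|\phi\|_\infty(|g|^2\nu)^\phi$. Hence
$$\int_Z\Big(|a|+(1+\xi^2)|(g\nu)^\phi|^2\Big)dz\le C_\tau\big(1+M_{r+2}(f)\big).$$
Since $m$ is also finite, the ordinary and stochastic Fubini theorems apply. The stochastic term becomes a continuous square-integrable martingale $I_\tau$.

**Step 2: the dissipation.** After integration by parts in $\xi$, the last term of (8) contributes
$$-2\int_Z\int_{[0,t]}\nu^\phi(s-)\,m^\phi(ds)\,dz.$$
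For fixed $z$, let $\mu(s)$ be the Lebesgue density of the absolutely continuous part of $m^\phi(ds)$. By (7), for almost every $s$ and all rational $w$,
$$\mu\ge2w\cdot(\sigma\nabla f)^\phi-|w|^2\nu^\phi.$$
Optimizing in $w$ gives $\mu\,\nu^\phi\ge|(\sigma\nabla f)^\phi|^2$. The singular part of $m^\phi$ has a favourable sign. So the contribution is at most $-2\int_0^t\int_Z|(\sigma\nabla f)^\phi|^2\,dz\,ds$.

Integrating $(1-2F)a$ by parts as well, we obtain
$$V(F(t))\le Y_\tau(t):=V(F_0)+\int_0^t\big(|e_A|+|e_B|+|e_g|\big)ds+I_\tau(t),\tag{9}$$
where
$$\begin{aligned}e_A&=2\int_Z\Big(\nabla F\cdot(A\nabla f)^\phi-|(\sigma\nabla f)^\phi|^2\Big)dz,\\ e_B&=-2\int_Z\nabla F\cdot(bf)^\phi\,dz,\\ e_g&=\int_Z\Big(\nu^\phi\,(|g|^2\nu)^\phi-|(g\nu)^\phi|^2\Big)dz .\end{aligned}$$
Almost surely, (9) holds for all rational $t$. By Fatou's lemma and continuity of $Y_\tau$, it then holds for all $t$, and also with $F(t-)$ in place of $F(t)$.

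**Step 3: the three errors tend to zero in $L^1(\Omega\times(0,T))$.**

*Diffusion.* Apply (5) to $v=f^\psi(\cdot,\xi)$ for each $\xi$, and then use Jensen's inequality:
$$|e_A|\le C\int_{\mathbb R}O_\tau(f(\cdot,\xi))\,d\xi .$$
The integrand tends to zero. It is bounded by $C\|f(\cdot,\xi)-f_*(\xi)\|_2^2$, which is integrable in $(\omega,t,\xi)$. Dominated convergence applies.

*Flux.* For each $\xi$ we have $\int F\nabla F\,dx=0$. So in $e_B$ we may replace $(bf)^\phi$ by
$$(bf)^\phi-b^\psi F=\int\psi(\xi-\zeta)\,b(\zeta)\,\big(f^\rho(x,\zeta)-F(x,\xi)\big)\,d\zeta .$$
By monotonicity, the last factor is at most $f^\rho(x,\xi-\delta)-f^\rho(x,\xi+\delta)$ in absolute value. Since $|\nabla F|\le C/\tau$,
$$|e_B|\le\frac C\tau\int_{\mathbb R}(1+|\xi|^r)\,\nu\big(\mathbb T^N\times[\xi-\delta,\xi+\delta]\big)\,d\xi\le C\,\frac\delta\tau\,\big(1+M_r(f)\big).$$

*Noise.* We have $\phi*\phi\le C\delta^{-1}\rho*\rho$, and the $x$-marginal of $\nu$ is Lebesgue measure. Therefore
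$$0\le e_g=\frac12\iint(\phi*\phi)(z-z')\,|g(z)-g(z')|^2\,\nu(dz)\,\nu(dz')\le C\Big(\frac{\tau^2}\delta+h(2\delta)\Big).$$
The last two bounds tend to zero because $\delta/\tau=\tau^2/\delta=\tau^{1/2}$.

**Step 4: conclusion.** We have $|V(F_0)-V(f_0)|\le\|F_0-f_0\|_{L^1(Z)}$. This tends to zero and is at most $2M_1(f_0)+2$. Together with Step 3, this gives $\mathbb EY_\tau(t)\to\mathbb EV(f_0)$ for every $t$.

Mollifications converge in $L^1_{\rm loc}(Z)$. So along any sequence $\tau\to0$, (9) gives, almost surely and for all $t$,
$$\max\{V(f(t)),V(f(t-))\}\le\liminf Y_\tau(t).$$
Fatou's lemma proves the first assertion.

For the second, note that $Y_\tau$ is a nonnegative continuous submartingale. If $V(f_0)=0$, Doob's inequality gives
$$\mathbb P\big(\sup\nolimits_tY_\tau(t)>\lambda\big)\le\lambda^{-1}\mathbb EY_\tau(T)\to0\qquad(\lambda>0).$$
Hence $\sup_tY_\tau(t)\to0$ almost surely along a subsequence. ∎

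## 5. Proof of the theorem

### 5.1 Uniqueness and contraction

Let $u,\tilde u$ be kinetic solutions. By Lemma 2 and convexity,
$$f=\tfrac12(\mathbf 1_{u>\xi}+\mathbf 1_{\tilde u>\xi}),$$
together with the average of the two kinetic measures, is a relaxed solution. Moreover $4V(f)=\|u-\tilde u\|_1$.

Proposition 3 gives (3) for almost every $t$, which proves uniqueness. If $u$ and $\tilde u$ have continuous paths in $L^1$, then $f$ is its own càdlàg representative, so (3) holds for every $t$. It remains to construct a solution with the stated path properties.

### 5.2 Approximation

We use the following special case of the variational existence theorem of Pardoux and Krylov–Rozovskii [LR, Theorem 4.2.4].

> Let $\mathcal A:H^1\to H^{-1}$ and $\Psi:L^2\to L^2(\mathbb T^N;\ell^2)$ be Lipschitz. Suppose that $\langle\mathcal Av-\mathcal Av',v-v'\rangle\le-c\|v-v'\|_{H^1}^2+C\|v-v'\|_2^2$ with $c>0$. Then for each $\mathcal F_0$-measurable $u_0\in L^2(\Omega;L^2)$, the equation $du=\mathcal Au\,dt+\Psi(u)\,dW$, $u(0)=u_0$, has an adapted solution in $L^2(\Omega;C([0,T];L^2))\cap L^2(\Omega\times(0,T);H^1)$.

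Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\psi_\varepsilon$ be the mollifier on $\mathbb R$ of width $\varepsilon$. For $n\ge1$, put
$$A_n=A+\tfrac1nI,\qquad B_n(\xi)=\chi(\xi/n)B(\xi),\qquad g_n(x,\xi)=\chi(\xi/n)\,\big(g(x,\cdot)*\psi_{1/n}\big)(\xi).$$
Then $B_n$ and $g_n$ are bounded and Lipschitz in $\xi$. Also $|g_n|^2\le C(1+\xi^2)$ uniformly in $n$, and $(B_n',g_n)\to(b,g)$ locally uniformly.

The quoted theorem gives a solution $u_n$ of (1) with these coefficients and datum $u_0$. Set
$$f_n=\mathbf 1_{u_n>\xi},\qquad\nu_n=-\partial_\xi f_n,\qquad m_n=(A_n\nabla u_n\cdot\nabla u_n)\,\nu_n\,dt.$$
By Lemma 2, $(f_n,m_n)$ satisfies (7).

Let $S\in C^2(Z)$ have bounded second derivatives, and write $S'=\partial_\xi S$. Then
$$d\!\int S(x,u_n)\,dx=\Big(\int(B_n(u_n)-A_n\nabla u_n)\cdot\nabla[S'(x,u_n)]\,dx+\tfrac12\langle\nu_n,S''|g_n|^2\rangle\Big)dt+\langle\nu_n,S'g_n\rangle\,dW.\tag{10}$$
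To see this (cf. [DHV, Appendix]), mollify the equation in $x$, apply the scalar Itô formula at each $x$, integrate in $x$, and integrate by parts. As $\tau\to0$, we have $u_n^\rho\to u_n$ and hence $S'(\cdot,u_n^\rho)\to S'(\cdot,u_n)$ in $L^2(\Omega\times(0,T);H^1)$. Since $S''$ and $g_n$ are bounded, every term converges.

*The kinetic equation.* Take $S=\int_{-\infty}^\xi\varphi(x,\zeta)\,d\zeta$ in (10) and use the chain rule $\nabla f_n=(\nabla u_n)\nu_n$. This gives (2) for $(f_n,m_n)$ with coefficients $(B_n',A_n,g_n)$. Now $0\le f_n\le1$, the $\nu_n(t)$ are probability measures, and $\varphi$ has compact support. So $(f_n,m_n)$ satisfies (2) with the original coefficients, up to a remainder that tends to zero in $L^2(\Omega\times(0,T))$.

*Energy bounds.* Let $p\ge2$. In (10), take $S=S(\xi)$ with $S(0)=S'(0)=0$ and $S''=p(p-1)\min(|\xi|,R)^{p-2}$. The flux term is the integral of a divergence and vanishes. The terms containing $g_n$ do not depend on $R\ge2n$. Letting $R\to\infty$, we obtain, now with $S=|\xi|^p$,
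$$\|u_n(t)\|_p^p+m_n([0,t],S'')=\|u_0\|_p^p+\tfrac12\int_0^t\langle\nu_n,S''|g_n|^2\rangle\,ds+\int_0^t\langle\nu_n,S'g_n\rangle\,dW .$$
Both integrands on the right are bounded for fixed $n$, and are at most $C_p(1+\|u_n\|_p^p)$ in norm uniformly in $n$. Gronwall's lemma gives $\sup_{n,t}\mathbb E\|u_n(t)\|_p^p<\infty$ for every $p$. This bound with exponent $2p$, and Doob's $L^2$ inequality, then give
$$\sup_n\mathbb E\Big(\sup_t\|u_n(t)\|_p^p+\|m_n\|^2\Big)<\infty,\tag{11}$$
where $\|m_n\|$ is the total mass.

### 5.3 A relaxed solution

Let $(\theta_j)$ be dense in the unit ball of $C_0([0,T)\times Z)$. By (11), the vectors
$$X_n=\big(f_n-f_*,\ \|m_n\|,\ (2^{-j}m_n(\theta_j))_j\big)$$
are bounded in the Hilbert space $L^2_{\rm pred}(\Omega\times(0,T);L^2(Z))\times L^2(\Omega;\mathbb R\times\ell^2)$. By weak compactness and Mazur's lemma, there are convex combinations $\bar X_n$ of $\{X_k:k\ge n\}$ that converge in norm. Passing to a subsequence, they converge almost everywhere. Bars will denote convex combinations with these same weights.

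We obtain a predictable $\mathcal K$-valued process $f$ such that $\bar f_n(t)-f(t)\to0$ in $L^2(Z)$ for almost every $(\omega,t)$. Also, almost surely, $\bar m_n$ converges weakly-$*$ to a finite measure $m\ge0$, and $\mathbb E\|m\|<\infty$. By lower semicontinuity, Fatou's lemma and (11),
$$M_p(f(t))\le\Lambda_p:=\liminf_n\,\sup_sM_p(\bar f_n(s))\quad\text{for a.e. }(\omega,t),\qquad\mathbb E\Lambda_p<\infty.\tag{12}$$

By linearity, $(\bar f_n,\bar m_n)$ satisfies (7), and satisfies (2) up to a vanishing remainder. Inequality (7) passes to the limit in distributions.

For (2), note that for almost every $(\omega,t)$ the probability measures $\bar\nu_n(t)$ converge to $\nu(t)$ in distributions. By uniform approximation, they converge against the continuous compactly supported functions $|g|^2\partial_\xi\varphi$ and $g\varphi$, the latter with convergence in $\ell^2$. Bounded convergence and the Itô isometry now handle the two integrals in (2). Finally, $\bar m_n([0,t],\partial_\xi\varphi)\to m([0,t],\partial_\xi\varphi)$ whenever $t<T$ and $m(\{t\}\times Z)=0$, which excludes only countably many $t$.

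So $(f,m)$ is a relaxed solution with datum $f_0=\mathbf 1_{u_0>\xi}$.

### 5.4 It is a continuous kinetic solution

Take the càdlàg representative of $f$. By lower semicontinuity, (12) holds almost surely for all $f(t)$ and $f(t-)$. Since $V(f_0)=0$, Proposition 3 shows that almost surely, for all $t$,
$$f(t)=\mathbf 1_{u(t)>\xi},\qquad f(t-)=\mathbf 1_{u^-(t)>\xi},\qquad\|u(t)\|_p^p\le\Lambda_p,$$
for some functions $u(t)$ and $u^-(t)$ in $L^1(\mathbb T^N)$.

*Continuity and (K1).* Apply (2) to a countable dense family of test functions. Almost surely, for all $t$,
$$f(t)-f(t-)=\partial_\xi\,m(\{t\}\times\cdot).$$
Test this with $\theta(x)\chi(\xi/R)$ and let $R\to\infty$. The right side is $O(1/R)$, so $u(t)=u^-(t)$. Thus $f$ is weakly-$*$ continuous and $u(0)=u_0$.

For indicator functions we have
$$|f(s)-f(t)|=(1-2f(t))\,(f(s)-f(t)).$$
Hence $f$ is continuous in $L^1_{\rm loc}(Z)$. By (6) and (12), $u$ is continuous in $L^1$, and by interpolation in every $L^p$. Being adapted and continuous, $u$ is predictable. Also $\mathbb E\sup_t\|u(t)\|_p^p\le\mathbb E\Lambda_p<\infty$.

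*(K2).* By (6), (11) and (12), $\bar u_n=\int(\bar f_n-f_*)\,d\xi$ converges to $u$ in $L^1(\Omega\times(0,T)\times\mathbb T^N)$. The bound on $\|m_n\|$ in (11) shows that $\sigma\nabla\bar u_n$ is bounded in $L^2$. Any weak limit point is $\sigma\nabla u$, which therefore belongs to $L^2$.

*(K3).* Equation (2) holds, and Lemma 2 gives $m\ge|\sigma\nabla u|^2\nu\,dt$. The measure $m$ is measurable as an almost sure limit. Since $\mathbb E\|m\|<\infty$, dominated convergence gives $\mathbb E\,m(|\xi|\ge R)\to0$.

It remains to check predictability. By (2), the process $m([0,t],\partial_\xi\varphi)$ is adapted and continuous for each $\varphi\in C_c^\infty(Z)$. The functions $\partial_\xi\varphi$ are uniformly dense in $C_0(Z)$: from $\eta\in C_c^\infty(Z)$, subtract $\psi_R(\xi)\int\eta(x,\zeta)\,d\zeta$ and let $R\to\infty$. So $m([0,t],\eta)$ is predictable for $\eta\in C_0(Z)$, and by bounded pointwise limits for $\eta\in C_b(Z)$.

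Thus $m$ is a kinetic measure and $u$ is a kinetic solution. Together with Section 5.1, this proves the theorem. ∎
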